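\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\proof{\noindent{\it Proof: }}
\def\qed{\ifhmode\unskip\nobreak\fi\hbox{\hskip5pt \vrule width4pt
height6pt depth1.5pt \hskip 1pt}\par\vspace{1.5ex}}

\begin{document}

\title{The Weyl problem for locally embeddable metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A natural question in submanifold theory is whether a compact Riemannian
manifold that embeds isometrically in Euclidean space around each of its points
also embeds as a whole. For surfaces, the model result is the solution of
Weyl's problem by Nirenberg \cite{ni} and Pogorelov \cite{po}: any metric of
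positive curvature on $\Sf^2$ is induced by a convex surface in $\R^3$.
Yau \cite[Problem 53]{ya} asked for an extension to higher dimensions. If one
insists on codimension one, then local embeddability is a severe restriction
and has to be assumed. This led Li and Weinstein \cite{lw} in 1999 to the
following conjecture: {\it a smooth metric on $\Sf^n$ with nonnegative sectional
curvature and positive scalar curvature that is locally isometrically embeddable
in $\R^{n+1}$ admits a smooth global isometric embedding in $\R^{n+1}$.}
As a step towards it, they obtained a priori bounds for the mean curvature and
proved that the globally embeddable metrics with nonnegative sectional curvature
and scalar curvature at least $\epsilon>0$ form a closed set in $C^{4,\alpha}$.

If the Ricci tensor has rank at least three everywhere, the conjecture follows
from the classical rigidity theorem of Beez and Killing, since the local
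embeddings are then unique and fit together. The difficulty lies in the open
regions of rank two. Over these, local embeddings may be deformable, as
described by Sbrana and Cartan; see \cite{dft}. The global rigidity theorems of
Sacksteder \cite{sa2} and Dajczer and Gromoll \cite{dg} do handle such regions,
but they compare two immersions of the whole manifold and do not produce one.
As far as we know, the conjecture has remained open in every dimension $n\ge3$.

In this paper, we settle the conjecture in all these dimensions. {\it It is true
for $n\ge4$ and false for $n=3$.} For $n\ge 4$ we prove more. The universal cover
of any compact manifold satisfying the local hypotheses is either a convex
hypersurface or a Riemannian product $N^3\times\R^{n-3}$ (Theorem \ref{main}).
The remaining two sections contain the counterexamples on $\Sf^3$
(Theorem \ref{three}) and show that for $n\ge4$ the result fails as soon as an
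arbitrarily small amount of negative curvature is allowed
(Proposition \ref{sharp}).

Our starting point is the method by which Dajczer and Morais \cite{dm} proved
the rigidity of parabolic submanifolds of rank two. The splitting tensor of the
nullity foliation depends only on the metric, and the Codazzi equation ties it
to the shape operators of all isometric immersions at once. In \cite{dm} this
forces a common asymptotic direction. Here it carries the shape operator along
each leaf from the boundary of the leaf, where there is no choice, and it
restricts the behavior of long leaves. We show that the leaves are convex sets
of dimension $n-2$. The boundary of a bounded convex set is connected except in
dimension one, and this accounts for the exceptional role of $n=3$.

\section{Preliminaries}

Everything in this paper is of class $C^\infty$. Up to the end of
Section \ref{sec:main}, $M^n$ is a compact connected Riemannian manifold,
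$n\ge3$, with nonnegative sectional curvature and scalar curvature $\tau>0$,
such that each point has a neighborhood that embeds isometrically in $\R^{n+1}$.

By the Gauss equation, the nonzero principal curvatures of a local embedding all
have the same sign, and there are at least two of them. Thus we can orient it
so that the shape operator is positive semidefinite. We call a \textit{solution}
any symmetric tensor $A\ge0$ on an open subset of $M^n$ that satisfies the Gauss
and Codazzi equations of a Euclidean hypersurface. On a simply connected domain,
a solution is the shape operator of an isometric immersion into $\R^{n+1}$,
unique up to rigid motion.

Since $\Ric=(\mathrm{tr}A)A-A^2$, the \textit{nullity} $\Delta=\ker\Ric$ is the
kernel of every solution, and the curvature tensor satisfies $R(T,\cdot)=0$ for
$T\in\Delta$. Set $m=n-2$ and
$$
U=\{x\in M^n:\dim\Delta(x)<m\},\qquad Z=\overline U,\qquad W=M^n\setminus Z.
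$$
The set $U$ is open, and at its points the Gauss equation determines $A$; this
is the Beez--Killing theorem.

On the open set $W$ the nullity has constant dimension $m$, and is tangent to a
foliation by flat totally geodesic submanifolds. By a \textit{leaf} we always
mean a leaf of this foliation of $W$. Its \textit{splitting tensor} is given by
$C_TX=-(\nabla_XT)_{\Delta^\perp}$ for $T\in\Delta$ and $X\in\Delta^\perp$.
We recall two standard facts; see \cite{dg} or \cite{dt}. Along a geodesic
$\gamma$ in a leaf with $\gamma'(0)=T$, the endomorphism $I-tC_T$ is invertible
and, in a parallel frame,
\begin{equation}\label{ric}
C_{\gamma'(t)}=C_T(I-tC_T)^{-1}.
\end{equation}
Moreover, any solution satisfies on $\Delta^\perp$ the equation
\begin{equation}\label{dif}
\nabla_TA=A\circ C_T.
\end{equation}
As in \cite{dm}, we use that $A\circ C_T$ is therefore symmetric. In our case
$A$ is positive definite on $\Delta^\perp$, so $C_T$ is self-adjoint for the
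inner product $\langle A\,\cdot,\cdot\rangle$. In particular, it is
diagonalizable over $\R$, and it vanishes if the leaf is complete.

The next result rests on the device, familiar from the rigidity of ovaloids, of
viewing the difference of two second fundamental forms as a quadratic
differential.

\begin{proposition}\po\label{ucp}
Two solutions on a connected open set that agree on a nonempty open subset agree
everywhere. In particular, there is exactly one germ of solution at each point
of $Z$.
\end{proposition}

\proof Let $A,\bar A$ be the solutions and $D=A-\bar A$. We have to show that a
point $x$ in the closure of the interior of $\{D=0\}$ belongs to that interior.
Since $D=0$ on $U$, we may assume that $x\notin U$. Take coordinates
$(p,q)\in\R^2\times\R^m$ centered at $x$ with $\Delta(x)$ tangent to the second
factor. Let $\Sigma$ be the intersection of a small coordinate ball $B$ with an
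affine plane that is a graph of slope at most one over the first factor.
We denote by a prime the restriction of a bilinear form to $T\Sigma$.

If $B$ is small, then $A'$ and $\bar A'$ are positive definite and
$|D|\le c|D'|$ along $\Sigma$ for some constant $c$. In fact, $D$ vanishes at
the points of $U$, and at the other points it annihilates $\Delta$, which is
uniformly transversal to $\Sigma$. The Gauss equation gives
$\det A'=\det\bar A'$, that is, $D'$ is traceless for the metric $A'+\bar A'$.
Hence $D'=\mathrm{Re}(\phi\,dz^2)$ in an isothermal coordinate for this metric,
and the Codazzi equation for $D$ yields $|\phi_{\bar z}|\le c'|\phi|$ locally.
By Carleman's theorem \cite{ca}, a function satisfying such an inequality on a
connected planar domain vanishes identically if it vanishes on an open subset.

Applying this to a family of parallel planes, we see that if $D$ vanishes near
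$y\in B$ then it vanishes near any $y'\in B$ such that $y'-y$ lies in the cone
$|q|<|p|$. Any two points close to $x$ can be joined by two such steps. This
proves the first assertion. The second follows because every neighborhood of a
point of $Z$ meets $U$.\qed

Given a continuous map $e\colon\,Y\to M^n$, a family of germs of solutions at
the points $e(y)$ is called \textit{continuous} if, locally in $Y$, it comes
from a single solution. By Proposition \ref{ucp}, two continuous families over a
connected space agree if they agree at one point. As for any sheaf, a continuous
family over a compact subset of $M^n$ comes from one solution defined on a
neighborhood of that subset. In particular, there is a solution on a
neighborhood of $Z$.

\section{The leaves of nullity}

For $x\in W$, we denote by $\Omega_x\subset\Delta(x)$ the set of vectors $v$
such that $\exp_x(tv)$ stays in the leaf through $x$ for $0\le t\le1$. The union
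of these sets is open in $\Delta|_W$, and $\exp_x$ is a local isometry from
$\Omega_x$ into the leaf. The leaves need not be complete, since $W$ is not the
set of minimum nullity. The following is our substitute for completeness.

\begin{proposition}\po\label{convex}
The set $\Omega_x$ is convex and $\exp_x(\partial\Omega_x)\subset Z$.
\end{proposition}

\proof We first claim that each point $x_0\notin U$ has a neighborhood $Q$ such
that the leaves of the foliation restricted to $Q\cap W$ are isometric to convex
open subsets of $\R^m$. Write a local embedding as the graph of a convex
function $u(p,q)$ over $\Delta^\perp(x_0)\times\Delta(x_0)=\R^2\times\R^m$.
Since $u_{pp}>0$, we can take $\xi=u_p$ and $q$ as coordinates on a neighborhood
$Q$ of $x_0$, ranging over a product of balls. The function
$\varphi(\xi,q)=u-\langle\xi,p\rangle$ satisfies
$$
\varphi_\xi=-p,\qquad \varphi_q=u_q,\qquad
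\varphi_{qq}=u_{qq}-u_{qp}u_{pp}^{-1}u_{pq}\ge0.
$$
Thus $Q\cap W$ is the interior of the set $\{\varphi_{qq}=0\}$, and its leaves
are the connected components of its slices $\xi=\mathrm{const}$.

Let $\Pi$ be such a component, lying in $\xi=\xi_0$. Any two of its points
belong to a connected open set $N\subset\R^m$ such that $N'\times N\subset W$
for some neighborhood $N'$ of $\xi_0$. For $\xi\in N'$, the convex function
$\varphi(\xi,\cdot)$ is affine on $N$, and therefore on the convex hull
$\hat N$ of $N$. Hence $N'\times\hat N\subset W$, and $\Pi$ is convex in the
variable $q$. Since $p$ and $u$ are affine functions of $q$ along $\Pi$, the
claim follows.

We now argue as in the Tietze--Nakajima theorem. Suppose that $v,w\in\Omega_x$
but $[v,w]\not\subset\Omega_x$. As $\Omega_x$ is open and star-shaped, there is
a least $s\in(0,1]$ with $[sv,sw]\not\subset\Omega_x$. Let $z$ be the first
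point of this segment, starting from $sv$, that is not in $\Omega_x$, and take
$Q$ around $x_0=\exp_xz$. The set $\Omega_x$ contains a small open half-disc
centered at $z$ in the triangle with vertices $0,sv,sw$. It also contains a
neighborhood of each point of the segment that precedes $z$. Thus there is a
connected open set $N\subset\Omega_x$ containing the half-disc such that
$\exp_xN\subset Q$ and $z$ lies on a segment with endpoints in $N$.
The map $\exp_x|_N$ takes values in a single $\Pi$, and is the restriction of an
isometry $\iota$ of $\R^m$ once $\Pi$ is regarded as a convex subset of $\R^m$.
Then $\iota(z)\in\Pi$, so $\exp_x(tz)$ converges to a point of the leaf as
$t\to1$. This gives $z\in\Omega_x$, a contradiction.

Finally, a geodesic of a leaf remains in it for as long as it stays in $W$,
which proves the last assertion.\qed

It follows that parallel transport identifies $\Omega_y$ with $\Omega_x-v$ when
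$y=\exp_xv$ and $v\in\Omega_x$, and that $\exp_x$ maps $\Omega_x$ onto the leaf.

\begin{proposition}\po\label{transport}
For any $x\in W$ the following hold.
\begin{itemize}
\item[(i)] Each germ of solution at $x$ extends to a continuous family over
$\exp_x\colon\,\Omega_x\to M^n$.
\item[(ii)] Each parallel vector field defined near $x$ extends, by parallel
transport along the leaves, to a parallel vector field near $\exp_xv$ for any
$v\in\Omega_x$.
\end{itemize}
\end{proposition}

\proof Let $\Sigma$ be a small disc through $x$ tangent to $\Delta^\perp(x)$,
and set $E(y,v)=\exp_yv$ for $y\in\Sigma$ and $v\in\Omega_y$. Jacobi fields
along the leaves are affine in a parallel frame. Hence the derivative of $E$
along a curve $(y(s),v(s))$ is the parallel transport of $y'+\nabla_{y'}v$.
At $y=x$ the $\Delta^\perp$-component of this vector is $(I-C_v)y'$. Thus $E$ is
a local diffeomorphism around $\{x\}\times\Omega_x$.

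Let $f$ be an isometric immersion near $x$ with the given shape operator, and
set $\hat f(y,v)=f(y)+f_*v$. Since $Av=0$, the derivative of $\hat f$ along the
same curve is $f_*(y'+\nabla_{y'}v)$. Therefore $\hat f$ and $E$ induce the same
metric. The shape operators of the local isometric immersions
$\hat f\circ E^{-1}$ give the family in $(i)$. As for $(ii)$, the extended field
$Y$ satisfies $\nabla_t\nabla_sY=R(\partial_t,\partial_s)Y=0$ along the
variation $E(y(s),tv(s))$, and $\nabla_sY=0$ at $t=0$.\qed

By part $(i)$, equation (\ref{dif}) can be integrated along any geodesic
$\gamma$ of a leaf. Using (\ref{ric}) we obtain $A(t)=A(0)(I-tC_T)^{-1}$ on
$\Delta^\perp$, and the Gauss equation gives
\begin{equation}\label{scal}
\tau(\gamma(t))\det(I-tC_T)=\tau(\gamma(0)).
\end{equation}

\begin{proposition}\po\label{complete}
If a complete leaf has positive distance from $Z$, then all leaves through
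points near a given point of it are complete.
\end{proposition}

\proof Let $x$ be a point of the leaf. We first bound $I-tC_T$ for unit vectors
$T\in\Delta$ at points near $x$, assuming that the geodesic tangent to $T$ stays
in $W$ up to time $t$. The eigenvalues $\mu_1,\mu_2$ of $I-tC_T$ are then real
and positive. Applying (\ref{scal}) at time $t/2$ yields
$$
(1+\mu_1)(1+\mu_2)\le 4\max\tau/\min\tau.
$$
Since $I-tC_T$ is self-adjoint with respect to a fixed solution defined near
$x$, its norm is bounded by a constant independent of $T$ and $t$.

Let $c(s)$, $0\le s\le\delta$, be a unit speed geodesic starting at $x$, and let
$T(s)\in\Delta$ be a unit field along $c$ with $\nabla_{c'}T\perp\Delta$.
The variation field of $\gamma_s(t)=\exp(tT(s))$ is, in a parallel frame,
$$
(c')_\Delta+(I-tC_T)(c')_{\Delta^\perp}.
$$
Hence $\dist(\gamma_s(t),\gamma_0(t))\le\mathrm{const}\cdot\delta$ for as long
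as all the $\gamma_s$ stay in $W$. If $\delta$ is small, none of them can ever
reach $Z$. Since $c$ and $T(\delta)$ are arbitrary, the result follows.\qed

A \textit{$k$-flat} is a totally geodesic isometric immersion
$F\colon\,\R^k\to M^n$ that is everywhere tangent to $\Delta$. It need not lie
in $W$. Since $M^n$ is compact, any sequence of $k$-flats has a subsequence that
converges to a $k$-flat. We need the following local version of the classical
fact that a convex hypersurface containing a line is a cylinder.

\begin{proposition}\po\label{tube}
Let $F$ be a $k$-flat contained in a compact set on a neighborhood of which
there is a solution. Then there are a Riemannian manifold $\Sigma^{n-k}$, a
point $o\in\Sigma$ and a local isometry $\psi\colon\,\Sigma\times\R^k\to M^n$
such that $\psi(o,\cdot)=F$. Each $\psi(y,\cdot)$ is a $k$-flat contained either
in $Z$ or in a leaf.
\end{proposition}

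\proof By compactness, the normal exponential map of $F$ pulls back the metric
and the solution to a tube of fixed radius around $\R^k$, on which the solution
is bounded. The tube is simply connected, so it has an isometric immersion into
$\R^{n+1}$ with this shape operator. The axis $\R^k$ is mapped onto an affine
subspace, along which the tangent hyperplane is constant. Since the shape
operator is bounded, a neighborhood of the axis is the graph of a bounded
function $u$ over a subset $B\times\R^k$ of that hyperplane, where $B$ is a ball.
The function $u$ is convex because $A\ge0$. Being bounded, it is constant along
$\R^k$, and this gives $\psi$. The set $\psi^{-1}(U)$ is invariant under the
translations of $\R^k$, and hence so is its closure $\psi^{-1}(Z)$.\qed

\section{The main result}\label{sec:main}

We can now state our result for $n\ge4$. It contains the conjecture of Li and
Weinstein in these dimensions.

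\begin{theorem}\po\label{main}
Let $M^n$, $n\ge4$, be a compact connected Riemannian manifold with nonnegative
sectional curvature and positive scalar curvature that is locally isometrically
embeddable in $\R^{n+1}$. Then its universal cover either embeds isometrically
in $\R^{n+1}$ as a convex hypersurface or is a Riemannian product
$N^3\times\R^{n-3}$.

In particular, if $M^n$ is simply connected then it embeds isometrically in
$\R^{n+1}$ as a convex hypersurface.
\end{theorem}

The second alternative comes from the next result.

\begin{proposition}\po\label{split}
Assume that $n\ge4$ and that each point of $Z$ lies on an $(m-1)$-flat contained
in $Z$. Then the universal cover of $M^n$ is a Riemannian product
$N^3\times\R^{n-3}$.
\end{proposition}

\proof By the de Rham theorem, it suffices to find a parallel distribution
$P\subset\Delta$ of rank at least $m-1$ on $M^n$. Let $V$ be the interior of the
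union of the complete leaves, and set $X=M^n\setminus V$. The splitting tensor
vanishes on $V$, so $\Delta$ is parallel there. Thus we may assume that
$X\neq\emptyset$.

We first construct $P$ near $X$. Call a local parallel distribution
$P\subset\Delta$ of rank $m-1$ \textit{admissible} if $P(y)\subset\Omega_y$ at
every point $y\in W$ of its domain. By Proposition \ref{tube}, there is an
admissible distribution near each point of $Z$. The leaf through a point
$x\in X\cap W$ has distance zero from $Z$. This follows from
Proposition \ref{convex} if the leaf is not complete, and from
Proposition \ref{complete} otherwise. Hence the leaf meets the domain of an
admissible distribution, which we carry to a neighborhood of $x$ by
Proposition \ref{transport}. It remains admissible, since a convex open set that
contains a subspace is invariant under translations by it.

Two different admissible germs at a point $x$ span a parallel distribution of
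rank $m$ contained in $\Delta$. Then $x\in W$, and $\Omega_y=\Delta(y)$ for $y$
near $x$ by convexity, that is, $x\in V$. Therefore the admissible germ is unique
at each point of the compact set $X$. These germs define a parallel distribution
$P$ on the $\epsilon$-neighborhood of $X$ for some $\epsilon>0$. We take
$\epsilon<\pi/(2\sqrt\kappa)$, where $\kappa$ is the maximum of the sectional
curvature of $M^n$.

It remains to extend $P$ over each connected component of $V$. There $\Delta$ is
parallel and has complete flat leaves. By the semi-global de Rham theorem in
\cite{fz}, the universal cover of the component is a Riemannian product
$S\times\R^m$, where $S$ is a simply connected surface and the second factor is
tangent to $\Delta$. The curvature of $S$ is at least $\frac12\min\tau>0$.
The distance to $X$ lifts to a function $d$ on $S$, namely, $d(y)$ is the length
of the shortest geodesic from $y$ that cannot be continued in $S$. Since such
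geodesics exist, $S$ is not compact, and hence it is diffeomorphic to the plane.

We claim that for $0<\delta\le\epsilon$ the set $S_\delta=\{d\ge\delta\}$
contains every geodesic $c\colon\,[a,b]\to S$ whose endpoints belong to it.
Otherwise, $d\circ c$ attains a minimum $d_0<\delta$ at an interior point $t_0$.
A geodesic of length $d_0$ from $c(t_0)$ that leaves $S$ is orthogonal to $c$.
Let $\nu$ be the unit normal field along $c$ that points in its direction at
$t_0$. We regard $\nu$ as a normal field of the totally geodesic hypersurface
$c\times\R^m$ immersed in $M^n$, and set
$$
\Phi(t,q,r)=\exp(r\nu(t,q))\in M^n,\qquad
t\in[a,b],\;\; q\in\R^m,\;\; 0\le r<\delta.
$$
By the choice of $\epsilon$ and Rauch's theorem, $\Phi$ is a local
diffeomorphism, and its differential and the inverse of its differential are
bounded independently of $t$ and $q$.

Fix $r$ and consider the hypersurface $\Phi(\cdot,\cdot,r)$. Its shape operator
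is semidefinite by the Riccati equation, since $M^n$ has nonnegative curvature.
Hence its sectional curvatures are at least those of $M^n$. For $t$ near $a$ or
$b$ we have $d(c(t))>r$, so there the hypersurface is the product of a curve in
$S$ with $\R^m$. Thus we can attach a Euclidean half-space smoothly to each of
its two boundary components. We obtain a complete manifold of nonnegative
curvature that contains two disjoint Euclidean half-spaces. Its asymptotic
volume ratio is at least one, so it is flat by the Bishop--Gromov theorem.

It follows that the sectional curvature of $M^n$ vanishes on all planes tangent
to the hypersurface. A solution then has rank at most one on the tangent
hyperplane and, being semidefinite, rank at most two. Therefore the image of
$\Phi$ does not meet $U$. Consequently, the $m$-flat $\Phi(t_0,\cdot,d_0)$, which
is a limit of complete leaves, has positive distance from $Z$. It is then a
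complete leaf, and it lies in $V$ by Proposition \ref{complete}. This contradicts
the choice of $\nu$ and proves the claim.

Each $S_\delta$ is complete and, by the claim, locally convex. Any two points of
$S_\epsilon$ lie in the same component of $S_\delta$ for some $\delta<\epsilon$.
A shortest path between them in $S_\delta$ is a geodesic. By the claim it is
contained in $S_\epsilon$, and thus in the interior of $S_\delta$. The
Bonnet--Myers argument bounds its length in terms of $\min\tau$. Hence
$S_\epsilon$ is compact. Each point of $\{d<\epsilon\}$ is joined within this set
to the unique end of $S$ by a geodesic along which $d$ decreases. It follows that
$\{d<\epsilon\}$ is connected.

The lift of $P$ to $\{d<\epsilon\}\times\R^m$ is therefore a constant hyperplane
of $\R^m$. It extends to a parallel distribution on $S\times\R^m$, which is
invariant under the deck transformations. This gives the required extension.\qed

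\noindent{\it Proof of Theorem \ref{main}}.
Let $Z_1$ be the set of points of $Z$ that lie on an $(m-1)$-flat contained in
$Z$. It is closed, and it is open in $Z$ by Proposition \ref{tube}. Hence
$Z_0=Z\setminus Z_1$ is compact.

Call a leaf \textit{large} if its set $\Omega_x$ contains an affine hyperplane,
and \textit{small} otherwise. For a large leaf $\partial\Omega_x$ is a union of
hyperplanes, possibly empty, and so it is mapped into $Z_1$. Conversely, a leaf
that comes close enough to a point of $Z_1$ is large by Proposition \ref{tube}.
Thus for a small leaf $\exp_x(\partial\Omega_x)\subset Z_0$. Moreover, in this
case $\partial\Omega_x$ is nonempty and {\it connected}, because $m\ge2$ and the
only convex open sets with disconnected boundary are the slabs between two
parallel hyperplanes. We have a disjoint union $M^n=M_0\cup M_1$, where
$$
M_0=Z_0\cup(\mbox{small leaves}),\qquad M_1=Z_1\cup(\mbox{large leaves}).
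$$

We claim that there is $r_0$ such that $\dist(0,\partial\Omega_x)\le r_0$ for all
$x$ in small leaves. Otherwise, there are sets $\Omega_{x_j}$ of small leaves
that contain balls of radii tending to infinity and touching
$\partial\Omega_{x_j}$ at points $v_j$. Around $v_j$ the boundary lies between
the ball and its tangent hyperplane. Thus, along a subsequence, the images of
these boundaries converge to an $(m-1)$-flat contained in $Z$ that passes through
a limit of the points $\exp_{x_j}v_j\in Z_0$. This is impossible, and the claim
follows.

The set $M_1$ is open. Near $Z_1$ this is Proposition \ref{tube}. If $x$ lies in
a large leaf that is not complete, then the leaves through nearby points enter
a neighborhood of $Z_1$ given by that proposition. If the leaf of $x$ is
complete, then $\Omega_y$ contains the closed ball of radius $r_0$ for all $y$
near $x$. In both cases the nearby leaves are large. Hence $M_0$ is compact.

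We now attach a \textit{distinguished} germ of solution to each point of $M_0$.
On $Z_0$ there is only one choice. Let $x$ lie in a small leaf, take
$v\in\partial\Omega_x$, and let $A$ be the solution near $\exp_xv\in Z_0$.
Its germs form a continuous family over the intersection of $\Omega_x$ with a
small ball around $v$, which is a convex set. By Proposition \ref{transport},
this family extends uniquely to $\Omega_x$. The extension does not change when
$v$ is replaced by a nearby boundary point $v'$, since the only germ at
$\exp_xv'$ is that of $A$. As $\partial\Omega_x$ is connected, the extension is
independent of $v$. Its member at $0$ is the distinguished germ at $x$. Its
member at any $w\in\Omega_x$ is then the distinguished germ at $\exp_xw$.

Let $\sigma$ be a geodesic everywhere tangent to $\Delta$ that meets $M_0$. We
assert that $\sigma$ lies in $M_0$ and that the distinguished germs are
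continuous along it. Since $M_0$ is closed, it suffices to check this near a
parameter $t$ with $\sigma(t)\in M_0$. If $\sigma(t)\in W$ it is clear. If
$\sigma(t)\in Z_0$, let $A$ be the solution near $\sigma(t)$ and let $t'$ be
close to $t$. Either $\sigma(t')\in Z_0$, or $\sigma$ runs inside a leaf from
$\sigma(t')$ to a point $\sigma(t'')\in Z_0$ with $t''$ between $t'$ and $t$.
In both cases $\sigma(t')\in M_0$ and its distinguished germ is that of $A$.
This proves the assertion.

Next, we show that the distinguished germs are continuous on $M_0$. Let
$x_j\to x$ in $M_0$. There are geodesics $\sigma_j\colon\,[0,1]\to M_0$ tangent
to $\Delta$, possibly constant, of length at most $r_0$, with $\sigma_j(0)=x_j$
and $\sigma_j(1)\in Z$. Along a subsequence they converge to a geodesic $\sigma$
of the same kind starting at $x$. The distinguished germs along $\sigma$ are
represented by a finite chain of solutions $A_1,\ldots,A_k$ on balls that cover
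$\sigma$, consecutive ones agreeing near a point of $\sigma$. For large $j$, the
same chain defines a continuous family along $\sigma_j$. This family is
distinguished at $\sigma_j(1)\in Z$, and hence along all of $\sigma_j$. Thus the
distinguished germ at $x_j$ is that of $A_1$, as we wanted. It follows that there
is a solution on a neighborhood of $M_0$.

Finally, $M_1$ is closed. In fact, each point of $M_1$ lies on an $(m-1)$-flat,
so a limit point $x$ of $M_1$ lies on an $(m-1)$-flat $F$. If $x\in M_0$, then
$F$ is contained in $M_0$ by the above assertion on geodesics. By
Proposition \ref{tube}, $F$ is contained either in $Z$ or in a leaf. In both
cases $x\in M_1$, a contradiction.

Since $M^n$ is connected, either $M^n=M_1$ or $M^n=M_0$. In the first case
Proposition \ref{split} applies. In the second there is a solution on all of
$M^n$, and therefore an isometric immersion of the universal cover into
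$\R^{n+1}$. By Sacksteder's theorem \cite{sa1}, a complete nonflat Euclidean
hypersurface with nonnegative sectional curvature is embedded as the boundary of
a convex body. The last statement of the theorem holds because
$N^3\times\R^{n-3}$ is not compact.\qed

\section{Three-dimensional spheres}

In this section, we disprove the conjecture for $n=3$. In this dimension a leaf
is an interval, and its two ends may impose different shape operators.

\begin{theorem}\po\label{three}
There are metrics on $\Sf^3$ with nonnegative sectional curvature and positive
scalar curvature that are locally isometrically embeddable in $\R^4$ but admit
no isometric immersion into $\R^4$. They can be taken arbitrarily
$C^\infty$-close to the metric of a convex hypersurface.
\end{theorem}

\proof Given $c\ge1$, take a smooth function
$\theta\colon\,[0,1]\to[0,\arctan c]$ such that $\theta(r)=r$ near $0$,
$\theta'>0$ on $[0,1/2)$ and $\theta=\arctan c$ on $[1/2,1]$. Define $a,b$ on
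$[0,1]$ by
$$
a'=\cos\theta,\qquad b'=-\frac1c\sin\theta,\qquad a(0)=0,\qquad b(1)=a(1).
$$
On $[1/2,1]$ we have $a'=-b'=(1+c^2)^{-1/2}$. Hence $a$ and $b$ extend smoothly
to $[0,2]$ by setting $a(2-r)=b(r)$ and $b(2-r)=a(r)$. Both are positive on
$(0,2)$. Near $r=0$ we have $a=\sin r$, and $b$ is even and positive. Therefore
$$
g_c=dr^2+a^2du^2+b^2dv^2,\qquad u,v\in\R/2\pi\mathbb{Z},
$$
is a smooth metric on $\Sf^3$.

On $[0,3/2]$ we have $a'^2+c^2b'^2=1$. Thus, locally in $v$, the map
$$
f=\big(a\,e^{iu},\;c\,b\,e^{iv/c}\big)\in\C\times\C
$$
is an isometric immersion of the region $r<3/2$. For $r\le1$, its principal
curvatures in the directions of $r$, $u$ and $v$ are
$$
\theta',\qquad \frac{\sin\theta}{a},\qquad \frac{\cos\theta}{c\,b},
$$
where the second equals $1$ near $r=0$. The first is nonnegative and the other
two are positive. The isometry $(r,u,v)\mapsto(2-r,v,u)$ takes care of the other
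half of the sphere. Hence $g_c$ is locally embeddable, and has nonnegative
sectional curvature and positive scalar curvature.

The circle $r=0$ is a closed geodesic of length $2\pi b(0)$, along which $f$ has
rank three. By the Beez--Killing theorem, the shape operator of any isometric
immersion into $\R^4$ agrees there with that of $f$ up to sign. An immersion of
$(\Sf^3,g_c)$ would therefore map this circle to a closed curve of constant
curvature $1/(c\,b(0))$, and hence of total curvature $2\pi/c$. For $c>1$ this
contradicts Fenchel's theorem, by which a closed curve in Euclidean space has
total curvature at least $2\pi$.

For $c=1$ the map $f$ is defined on all of $\Sf^3$ and is a convex hypersurface.
Choosing $\theta$ to depend smoothly on $c$, we have $g_c\to g_1$ as $c\to1$.\qed

In these examples $W$ is the collar $1/2<r<3/2$, and the leaves are the
$r$-segments. The splitting tensor has the distinct eigenvalues $-a'/a$ and
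$-b'/b$. Locally, the collar is a Sbrana--Cartan hypersurface with the
one-parameter family of isometric immersions
$$
\big(c_1a\,e^{iu/c_1},\;c_2b\,e^{iv/c_2}\big),\qquad c_1^2+c_2^2=1+c^2,
$$
which are analogous to Minding's bendings of surfaces of revolution. One end of
the collar selects $(c_1,c_2)=(1,c)$ and the other selects $(c,1)$.

The argument with the closed geodesic also applies to
$(\Sf^3,g_c)\times\R^{n-3}$. Taking the product of $(\Sf^3,g_c)$ with a flat
torus, we see that the second alternative in Theorem \ref{main} cannot be
omitted.

\section{Nonconvex spheres}

In this section, we show that the sign of the sectional curvature is essential
in Theorem \ref{main}. Without it, a leaf of any dimension can have disconnected
boundary.

\begin{proposition}\po\label{sharp}
For each $n\ge4$ there are metrics on $\Sf^n$ with positive scalar curvature,
arbitrarily $C^\infty$-close to the metric of a fixed convex hypersurface, that
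are locally isometrically embeddable in $\R^{n+1}$ but admit no isometric
immersion into $\R^{n+1}$.
\end{proposition}

\proof Write the points of $\R^{n+1}=\C\times\C\times\R^{n-3}$ as
$(ae^{iu},be^{iv},w)$ with $a,b\ge0$. Intersect the ball of radius
$\rho\in(1/\sqrt2,1)$ centered at the origin with the convex set $a+b\le1$.
The edge of this body lies in the region $ab>0$. We round it off by taking a
regularized maximum of the two defining functions. This gives a smooth convex
hypersurface, invariant under the rotations in $u$ and $v$, that contains an open
piece $O$ of $a+b=1$ with $ab>0$. Its scalar curvature is positive. In fact,
away from the spherical part the outer normal has positive $a$ and $b$
components, so the two rotations give positive principal curvatures.

Use $t=a-b$, $w$, $u$ and $v$ as coordinates on $O$. Let $\beta(t,w)$ be a nonzero
function whose support is compact in $O$, and fix $c_1>1$ and $c_2>0$ with
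$c_1^2+c_2^2=2$. For small $\epsilon>0$ set
$$
\bar a=\frac{1+t}2+\epsilon\beta,\qquad \bar b=\frac{1-t}2+\epsilon\beta,
$$
and replace the metric on $O$ by
$$
c_1^2\,d\bar a^2+c_2^2\,d\bar b^2+|dw|^2+\bar a^2du^2+\bar b^2dv^2.
$$
This is the original metric outside the support of $\beta$, and it converges to
the original metric as $\epsilon\to0$. Thus we obtain a smooth metric on $\Sf^n$
with positive scalar curvature. It is locally embeddable, since on $O$ it is
induced locally by
$$
\big(c_1\bar a\,e^{iu/c_1},\;c_2\bar b\,e^{iv/c_2},\;w\big).
$$
Along a $u$-circle over a point where the Hessian of $\beta$ does not vanish,
this immersion has rank at least three. Hence the curvature of that circle under
any isometric immersion into $\R^{n+1}$ is determined, and equals
$1/(c_1\bar a)$. Its length is $2\pi\bar a$, so its total curvature is
$2\pi/c_1<2\pi$. By Fenchel's theorem, there is no global immersion.\qed

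\end{document}
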